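\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\dd}{{\rm d}}
\newcommand{\be}{{\rm beta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On limit laws for regularly varying coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the limit laws for the number of collisions and the total branch length in a $\Lambda$-coalescent, assuming only that $\Lambda(\{0\})=0$ and that the tail of $p^{-2}\Lambda(\dd p)$ varies regularly at zero with exponent $\alpha\in[1,2]$. In the absence of dust the number of collisions is asymptotically $\alpha$-stable. This was known for $\alpha=1$ only within the beta family, and for $1<\alpha<2$ only for measures very close to a pure power. The normal limit for $\alpha=2$ appears to be new. The result on the branch length proves a conjecture of Kersting and Wakolbinger and also covers the exponents outside the conjectured range. The main tool is an infinitely divisible approximation to the joint law of the two functionals, with an error bound that requires no regularity of $\Lambda$.
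\end{abstract}

\section{Introduction}

In the coalescent of Pitman \cite{Pit} and Sagitov \cite{Sag}, a finite measure $\Lambda$ on $[0,1]$ prescribes how particles merge. We assume throughout that $\Lambda\ne0$ and $\Lambda(\{0\})=0$, and put $\nu(\dd p)=p^{-2}\Lambda(\dd p)$. While $m$ particles are present, any given $k$ of them collide and become one at rate
$$
\lambda_{m,k}=\int p^k(1-p)^{m-k}\,\nu(\dd p),\qquad 2\le k\le m.
$$
Let $\Pi_n(t)$ be the number of particles at time $t$ when $\Pi_n(0)=n$, and let $\tau_n$ be the time at which $\Pi_n$ reaches $1$. We study the number of collisions $X_n$, the total branch length $L_n=\int_0^{\tau_n}\Pi_n(t)\dd t$, and the number of segregating sites $M_n$, which is conditionally Poisson with mean $rL_n$ for a fixed $r>0$.

Gnedin, Iksanov, Marynych and M\"ohle \cite{GIMM} proved that $X_n$ is asymptotically $(2-a)$-stable when $\Lambda$ is the $\be\,(a,b)$ distribution with $0<a\le1$. Their proof compares $\Pi_n$ with a single random walk and uses the explicit beta rates. By analogy with sums of independent variables, the natural hypothesis for such a theorem is
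\begin{equation}\label{RV}
\nu\big((1/x,1]\big)=x^\alpha\ell(x),\quad x>0,\qquad \ell\text{ slowly varying at }\infty .
\end{equation}
The $\be\,(a,b)$ measure with $0<a<2$ satisfies \eqref{RV} with $\alpha=2-a$.

Our first result is a limit law for $X_n$ under \eqref{RV} alone, for every $\alpha\in[1,2]$. No density, no remainder estimate and no restriction on $\ell$ is needed. The second result does the same for $L_n$. For $1<\alpha<g$, where $g=(1+\sqrt5)/2$, it was conjectured by Kersting and Wakolbinger \cite[Section 2.3]{KW}.

In this generality the decrements of $\Pi_n$ may approach their limit distribution arbitrarily slowly, and the limiting random walk need not give the right centering or even the right scale. We therefore work with characteristic functions. We write down an approximate solution of the backward equation for $\me e^{i(uX_n+wL_n)}$ and integrate its defect along the path of $\Pi_n$.

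Section \ref{survey} reviews earlier work and Section \ref{main} states the results. The approximation is developed in Section \ref{approx} and applied in Section \ref{proofs}. Estimates for rates and occupation times are deferred to the appendix.

\section{A summary of limit laws under regular variation}\label{survey}

We use the following notation, with principal branches of the power and the logarithm.
\begin{itemize}
\item[(i)] $\mathcal N$ is a standard normal variable.
\item[(ii)] $\cS_\alpha$, $1<\alpha<2$, has characteristic function $\exp\{(i\theta)^\alpha\}$, and $\cS_1$ has characteristic function $\exp\{i\theta\log(i\theta)\}$. These are the spectrally negative stable laws of \cite{GIMM}.
\item[(iii)] $\mathcal E_\gamma=\int_0^\infty e^{-\gamma S(t)}\dd t$, where $S$ is the (possibly killed) subordinator with Laplace exponent $z\mapsto\int(1-(1-p)^z)\nu(\dd p)$. It is defined when $\int p^{-1}\Lambda(\dd p)<\infty$, in which case the coalescent is said to have {\it dust}.
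\end{itemize}
Under \eqref{RV} there is dust if $\alpha<1$ and none if $\alpha>1$. For $\alpha=1$ both cases occur.

\begin{center}
{\bf Table 1:} Limit laws for coalescents without dust.\\[1mm]
\begin{small}
\begin{tabular}{cclll}
\toprule
 & exponent & limit & known previously for & under \eqref{RV}\\
\midrule
$X_n$ & $\alpha=1$ & $\cS_1$ & $\be\,(1,b)$ \cite{GIMM} & Thm.~\ref{thmX}(i)\\
 & $1<\alpha<2$ & $\cS_\alpha$ & near powers \cite{DDS,GY} & Thm.~\ref{thmX}(ii)\\
 & $\alpha=2$ & $\mathcal N$ & & Thm.~\ref{thmX}(iii)\\
\midrule
$L_n$ & $\alpha=1$ & $\cS_1$ & $\be\,(1,b)$ \cite{GIMM} & Thm.~\ref{thmL}(i)\\
 & $1<\alpha<g$ & $\cS_\alpha$ & $\be\,(2-\alpha,\alpha)$ \cite{Ker} & Thm.~\ref{thmL}(ii)\\
 & $\alpha=g$ & depends on $\ell$ & $\be\,(2-g,g)$ \cite{Ker} & Thm.~\ref{thmL}(iii), (iv)\\
 & $g<\alpha\le2$ & exists, no scaling & $\be\,(2-\alpha,\alpha)$ \cite{Ker} & Thm.~\ref{thmL}(iv)\\
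\bottomrule
\end{tabular}
\end{small}
\end{center}

\paragraph{Comments.} The Bolthausen--Sznitman case $a=b=1$ goes back to \cite{DIMR1,DIMR2,IM}. Outside the beta family, the result on $X_n$ singled out in \cite[Section 5]{GIMM2} as the most general one without dust is that of Gnedin and Yakubovich \cite{GY}. It requires, for some $c>0$ and $0<a<1$,
\begin{equation}\label{power}
\Lambda([0,x])=cx^a+O(x^{a+\varsigma}),\qquad x\downarrow0,
\end{equation}
with $\varsigma>\max\{(2-a)^2/(5-5a+a^2),\,1-a\}$. A related result, together with limits for the length of a partial tree, is in \cite{DDS}.

The transition at the golden ratio was established by Kersting \cite{Ker}, who remarked that his proof should extend to a class of regularly varying measures. Joint limits for $\be\,(2-\alpha,\alpha)$-coalescents are in \cite{KSW}. Diehl and Kersting \cite{DK} proved laws of large numbers for $L_n$ in all coalescents without dust, and for $X_n$ in those that come down from infinity. Our centering integrals and the martingale behind them come from \cite{DK,KW}. Limic and Talarczyk \cite{LT} obtained stable fluctuations of the number of particles at small times, when $\Lambda$ has a density equivalent to a power.

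For coalescents with dust, M\"ohle \cite{Moe06,Moe10} showed that
\begin{equation}\label{moehle}
L_n/n\dod\mathcal E_1 .
\end{equation}
For $0<\alpha<1$ one has $X_n/(\Gamma(2-\alpha)n^\alpha\ell(n))\dod\mathcal E_\alpha$, see \cite{GIM,HM}. With the results below, $X_n$ and $L_n$ thus have non-degenerate limit laws for every $\alpha\in(0,2]$. We do not treat $\alpha=0$.

\section{Main results}\label{main}

All normalizations are expressed through the functions
$$
\psi(x)=\int(e^{-xp}-1+xp)\,\nu(\dd p),\qquad \kappa(x)=\frac{\psi(x)}x,
$$
$$
\vp(x)=x^2\kappa'(x)=\int\big(1-(1+xp)e^{-xp}\big)\nu(\dd p),\qquad x>0 .
$$
They are continuous and strictly increasing. In state $m$ the collision rate is close to $\vp(m)$ and the rate of decrease is close to $\psi(m)$, see Lemma \ref{rates}. The role of $\psi$ is familiar from \cite{BBL,BLG}. Absence of dust means $\kappa(\infty)=\infty$. Put
$$
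A(x)=\int_1^x\frac{\vp(y)}{\psi(y)}\dd y,\qquad B(x)=\int_1^x\frac{\dd y}{\kappa(y)} .
$$
If $1<\alpha<2$, define $s_n$ by $\psi(s_n)=\kappa(n)$ and set
\begin{equation}\label{norma}
a_n=A(n),\quad b_n=\frac{(\alpha-1)n}{s_n},\quad c_n=B(n),\quad d_n=\frac{n}{s_n\kappa(n)} .
\end{equation}
If $\alpha=1$ and there is no dust, define $s_n$ by $\vp(s_n)=\kappa(n)$ and set
\begin{equation}\label{norm1}
\begin{aligned}
b_n&=\frac{\vp(n)}{s_n\kappa(n)},& a_n&=\int_1^n\Big(1+\frac{\kappa(s_n)}{\kappa(x)}\Big)A'(x)\dd x-b_n,\\
d_n&=\frac{n}{s_n\kappa(n)},& c_n&=\int_1^n\Big(1+\frac{\kappa(s_n)}{\kappa(x)}\Big)B'(x)\dd x-d_n .
\end{aligned}
\end{equation}

\begin{thm}\label{thmX}
Assume \eqref{RV} and let $n\to\infty$.
\begin{itemize}
\item[\rm(i)] If $\alpha=1$ and there is no dust, then $(X_n-a_n)/b_n\dod\cS_1$.
\item[\rm(ii)] If $1<\alpha<2$, then $(X_n-a_n)/b_n\dod\cS_\alpha$.
\item[\rm(iii)] If $\alpha=2$, put $\ell_0(x)=\int_x^\infty\ell(y)y^{-1}\dd y$. For large $n$ the equation
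$$
b_n^2=2n\Big(\frac{\ell_0(n/b_n)}{\ell_0(n)}-1\Big)
$$
has a root $b_n\in[n^{1/4},n^{3/4}]$. For any choice of such roots, $(X_n-A(n))/b_n\dod\mathcal N$.
\item[\rm(iv)] If $\alpha=1$ and there is dust, then $X_n/(n\ell(n))\dod\mathcal E_1$.
\end{itemize}
\end{thm}

Part (iv) is a short consequence of \eqref{moehle}, included for completeness. For the branch length we need one more integral,
$$
J(x)=\int_1^x\frac{\psi(y/\kappa(y))}{\psi(y)}\dd y .
$$
Under \eqref{RV} with $1<\alpha\le2$ the integrand is $y^{\alpha-\alpha^2+o(1)}$. So $J(\infty)$ is infinite for $\alpha<g$ and finite for $\alpha>g$.

\begin{thm}\label{thmL}
In {\rm(i)--(iii)} assume \eqref{RV}. Let $n\to\infty$.
\begin{itemize}
\item[\rm(i)] If $\alpha=1$ and there is no dust, then
$$
\Big(\frac{X_n-a_n}{b_n},\frac{L_n-c_n}{d_n}\Big)\dod(\cS_1,\cS_1),
$$
with the same variable in both coordinates.
\item[\rm(ii)] If $1<\alpha<g$, then
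$$
\Big(\frac{X_n-a_n}{b_n},\frac{L_n-c_n}{d_n}\Big)\dod\Big(Z(1),\int_0^1y^{1-\alpha}\dd Z(y)\Big),
$$
where $Z$ is a L\'evy process with $Z(1)$ distributed as $\cS_\alpha$. The second coordinate is distributed as $(1+\alpha-\alpha^2)^{-1/\alpha}\cS_\alpha$.
\item[\rm(iii)] If $\alpha=g$ and $J(\infty)=\infty$, then $(L_n-B(n))/d_n^*\dod\cS_g$, where $d_n^*$ is determined by
$$
\int_1^n\psi\Big(\frac{x}{d_n^*\kappa(x)}\Big)\frac{\dd x}{\psi(x)}=1 .
$$
\item[\rm(iv)] For every $\Lambda$ with $J(\infty)<\infty$, regularly varying or not, $L_n-B(n)$ converges in distribution to a law without atoms.
\end{itemize}
\end{thm}

\begin{rem}
Part (ii) contains the conjecture of \cite{KW}. That conjecture uses the centering $\int_2^nx\mu_x^{-1}\dd x$, with $\mu_x$ as in \eqref{lamu} below, and the scale $\sigma_nn^{1-\alpha}/\ell(n)$, where $\sigma_n^{-\alpha}\ell(n/\sigma_n)\sim\Gamma(2-\alpha)\ell(n)/n$. By Lemma \ref{rates}(c) the two centerings differ by $O(1+\int_1^\infty\kappa'\kappa^{-2}\dd x)=O(1)$. By Lemma \ref{regvar},
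$$
d_n\sim(\alpha-1)\Gamma(2-\alpha)^{1/\alpha-1}\sigma_nn^{1-\alpha}/\ell(n).
$$
The centered stable variable $\xi=-(\Gamma(2-\alpha)/(\alpha-1))^{1/\alpha}\cS_\alpha$ has $\mmp\{\xi>x\}\sim x^{-\alpha}$. In the normalization of \cite{KW} the limit is therefore
$$
-\frac{(\alpha-1)^{1+1/\alpha}}{(1+\alpha-\alpha^2)^{1/\alpha}\Gamma(2-\alpha)}\,\xi ,
$$
as predicted there.
\end{rem}

\begin{rem}
The scale of $X_n$ depends on $\ell$ at arguments of different orders. If $\alpha=1$ and $\ell(x)\sim(\log x)^\gamma$ with $\gamma>-1$, then
$$
b_n\sim(1+\gamma)^{2+\gamma}\,\frac{n(\log\log n)^\gamma}{(\log n)^{2+\gamma}} .
$$
If $\alpha=2$ and $\ell(x)\sim(\log x)^{-1-\gamma}$ with $\gamma>0$, then $b_n^2\sim2(2^\gamma-1)n$.
\end{rem}

\begin{cor}\label{corM}
Assume \eqref{RV} and absence of dust. If $1\le\alpha<\sqrt2$, then parts {\rm(i)} and {\rm(ii)} of Theorem \ref{thmL} hold with $M_n/r$ in place of $L_n$. If $\sqrt2<\alpha\le2$, then $(M_n-rB(n))/\sqrt{rB(n)}\dod\mathcal N$.
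\end{cor}

The last result shows how far the normalizations of the beta case extend. It covers every $\be\,(a,b)$ measure with $0<a\le1$. It therefore contains the limit theorems of \cite{GIMM}, and it settles the case $0<a<1$, $b\ne2-a$ for $L_n$, which is listed there as open.

\begin{cor}\label{corP}
{\rm(i)} Suppose that \eqref{power} holds with $0<a<1$ and $\varsigma>(1-a)/(2-a)$. Then
$$
\frac{X_n-(1-a)n}{(1-a)n^{1/(2-a)}}\dod\cS_{2-a}.
$$
This may fail for $\varsigma=(1-a)/(2-a)$. Put $\alpha=2-a$, $\beta=1+\alpha-\alpha^2$, $c_0=c\,\Gamma(1+a)/((1-a)(2-a))$ and $\widetilde L_n=c_0L_n-n^a/a$. Then
$$
\frac{\widetilde L_n}{(n^\beta/\beta)^{1/\alpha}}\dod\cS_\alpha\ \text{ if }\beta>0,\qquad
\frac{\widetilde L_n}{(\log n)^{1/\alpha}}\dod\cS_\alpha\ \text{ if }\beta=0,
$$
and $\widetilde L_n$ converges in distribution if $\beta<0$.

{\rm(ii)} Suppose that $\Lambda([0,x])=cx+O(x|\log x|^{-1-\delta})$ as $x\downarrow0$, with $c,\delta>0$. If $Y_n$ is any one of $X_n$, $cL_n$ and $cM_n/r$, then
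$$
\frac{\log^2n}{n}Y_n-\log n-\log\log n\dod\cS_1 .
$$
\end{cor}

The threshold $(1-a)/(2-a)$, and the two-power example that shows its sharpness, appeared in \cite{LT} for the small-time problem.

\section{An infinitely divisible approximation}\label{approx}

Condition \eqref{RV} is not used in this section. The letter $C$ denotes constants that do not depend on $m,n,u,w$. A nonnegative function $f$ on a half-line is called {\it $K$-moderate} if $f(y)\le Kf(x)$ whenever $1/2\le y/x\le2$.

Let $q_{m,j}=\binom m{j+1}\lambda_{m,j+1}$ be the rate of the jump from $m$ to $m-j$. If $N$ is binomial with parameters $(m,p)$ and $D=(N-1)^+$, then
\begin{equation}\label{binom}
\sum_{j=1}^{m-1}q_{m,j}f(j)=\int\me f(D)\,\nu(\dd p)\quad\text{whenever }f(0)=0 .
\end{equation}
Note that $\me D\le mp$ and $\me D^2\le\me N(N-1)\le(mp)^2$. The collision rate and the rate of decrease are
\begin{equation}\label{lamu}
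\begin{aligned}
\lambda_m&=\sum_jq_{m,j}=\int\big(1-(1+(m-1)p)(1-p)^{m-1}\big)\nu(\dd p),\\
\mu_m&=\sum_jjq_{m,j}=\int\big((1-p)^m-1+mp\big)\nu(\dd p).
\end{aligned}
\end{equation}
The integrals make sense for all real $m\ge2$.

Fix $u,w\in\mr$ and define, for $x\ge1/2$,
$$
F(x)=uA(x)+wB(x),\qquad z(x)=xF'(x)=\frac{u\vp(x)+wx}{\kappa(x)},
$$
$$
\zeta(x)=\frac{|u|\vp(x)+|w|x}{\kappa(x)},\qquad \ve(x)=|u|+\frac{|w|}{\kappa(x)} .
$$
By Lemma \ref{rates}(a), $\zeta$ and $\ve$ are $4$-moderate and
\begin{equation}\label{zeta}
|z|\le\zeta\le x\ve,\qquad x|z'|\le2\zeta,\qquad x^2|F''|\le3\zeta .
\end{equation}
Given a further moderate function $\eta$ on $[1/2,\infty)$, put for $x\ge1$
\begin{equation}\label{R}
\omega(x)=\int_{1/2}^x\big(\zeta(y)+\eta(y)\big)\frac{\dd y}y,\qquad
R=\vp(\sqrt\zeta)+\min(1,\omega)+\eta\big(1+\eta+\kappa(\zeta)\big),
\end{equation}
with $\vp(0)=\kappa(0)=0$. Then $\zeta\le C\omega$, and both $\omega$ and $R$ are moderate on $[1,\infty)$. Finally, let
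$$
\chi(y)=e^{iy}-1-iy,\qquad \Psi(t)=\int\chi(-tp)\,\nu(\dd p),\quad t\in\mr .
$$

\begin{thm}\label{thmID}
Let $H(x)=\int_1^x\Psi(z(y))\dd y/\psi(y)$ and $V_n=\int_1^n\ve(x)^2\dd x$, and take $\eta=\psi(\zeta)/\kappa$ in \eqref{R}. There is a constant $C$, depending only on $\Lambda$, such that for all $n\ge2$ and $|u|,|w|\le1$
\begin{equation}\label{ID}
\Big|\me e^{i(uX_n+wL_n)}-e^{iF(n)+H(n)}\Big|\le C\sqrt{V_n}+C\int_1^n\frac{R(x)}{\psi(x)}\dd x .
\end{equation}
\end{thm}

The form of $H$ has a simple motivation. The chain spends time about $\dd x/\psi(x)$ near level $x$, and a collision that removes a fraction $p$ of the particles there changes $F$ by about $-pz(x)$. The function $e^{H(n)}$ is the characteristic function of the compensated Poisson sum of these changes.

For the proof, define
$$
\cA h(m)=iwm\,h(m)+\sum_jq_{m,j}\big(e^{iu}h(m-j)-h(m)\big),\qquad m\ge2 .
$$
Let $\Theta(t)$ be $u$ times the number of collisions in $[0,t]$ plus $w\int_0^t\Pi_n(s)\dd s$. Let $T=T_{n,M}=\inf\{t:\Pi_n(t)\le M\}$, so that $T_{n,1}=\tau_n$. The chain has finitely many states and $\me T<\infty$, so Dynkin's formula gives
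\begin{equation}\label{dynkin}
\big|\me e^{i\Theta(T)}h(\Pi_n(T))-h(n)\big|
=\Big|\me\int_0^Te^{i\Theta(t)}\cA h(\Pi_n(t))\dd t\Big|
\le\me\int_0^T|\cA h(\Pi_n(t))|\dd t .
\end{equation}
The next two lemmas estimate $\cA h$ by means of
$$
\Phi_m=\sum_jq_{m,j}\,\chi\big(u-jF'(m)\big).
$$

\begin{lemma}\label{local}
Let $\eta$ be any $K$-moderate function on $[1/2,\infty)$. Let $H$ be any complex $C^2$ function on $[1,\infty)$ with ${\rm Re}\,H\le0$ and $x|H'|+x^2|H''|\le K\eta$. Then $h=e^{iF+H}$ satisfies, for $m\ge2$,
$$
|\cA h(m)|\le|\Phi_m-\mu_mH'(m)|+C\big(R(m)+|u|\eta(m)\kappa(m)+\ve(m)\kappa(m)\big),
$$
where $C$ depends only on $\Lambda$ and $K$.
\end{lemma}

\begin{proof}
Functions written without an argument are evaluated at $m$. Put $G=e^H$ and $y_j=u-jF'(m)$. Then
\begin{equation}\label{split}
e^{-iF}\cA h=G\cdot(\Phi_m-\mu_mH')+iG\cdot(wm+u\lambda_m-F'\mu_m)+\sum_jq_{m,j}(\Delta_j^1+\Delta_j^2+\Delta_j^3),
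\end{equation}
where
\begin{align*}
\Delta_j^1&=\big(e^{i(u+F(m-j)-F(m))}-e^{iy_j}\big)G(m-j),\\
\Delta_j^2&=e^{iy_j}\big(G(m-j)-G(m)+jG'(m)\big),\\
\Delta_j^3&=(1-e^{iy_j})\,jG'(m).
\end{align*}
On $[1,\infty)$ we have $|G|\le1$, $x|G'(x)|\le C\eta(x)$ and $x^2|G''(x)|\le C(\eta(x)+\eta(x)^2)$.

Since $wm+u\vp=F'\psi$ and $|u|,|F'|\le\ve$, Lemma \ref{rates}(c) bounds the second term of \eqref{split} by $C\ve\vp/m\le C\ve\kappa$.

The sum over $j$ is estimated with Lemma \ref{rates}(d). For all $j$,
$$
|\Delta_j^3|\le C\big(|u|+\min(1,\zeta j/m)\big)\eta j/m ,
$$
so these terms contribute at most $C\eta(|u|\kappa+\kappa(\zeta))$.

For $j\le m/2$, Taylor's formula and \eqref{zeta} give
$$
|\Delta_j^1|\le C\min(1,\zeta j^2/m^2),\qquad|\Delta_j^2|\le C(\eta+\eta^2)j^2/m^2 .
$$
These terms contribute at most $C(\vp(\sqrt\zeta)+\eta+\eta^2)$.

The jumps with $j>m/2$ have total rate at most $4\Lambda([0,1])$. For them we use
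$$
|F(m)-F(m-j)|+j|F'(m)|+|G(m)-G(m-j)|\le C\omega,
$$
which gives $|\Delta_j^1|+|\Delta_j^2|\le C(\min(1,\omega)+\eta)$.
\end{proof}

\begin{lemma}\label{symbol}
For $m\ge2$ we have $|\Phi_m-\Psi(z(m))|\le C\ve(m)^2\psi(m)$.
\end{lemma}

\begin{proof}
Put $\ve=\ve(m)$, $Y=u1_{\{D\ge1\}}-F'(m)D$ and $y=-F'(m)mp$. By \eqref{binom} the difference in question is $\int(\me\chi(Y)-\chi(y))\nu(\dd p)$.

If $mp\le1$, then $|Y|\le2\ve D$ shows that the integrand has modulus at most $(\me Y^2+y^2)/2\le3\ve^2(mp)^2$.

Let $mp>1$. The variable $Y-y$ differs by at most $2\ve$ from $-F'(m)(N-mp)$, which is centered and has variance at most $\ve^2mp$. Since $|\chi'(y)|\le|y|$ and $|\chi''|\le1$,
$$
|\me\chi(Y)-\chi(y)|\le|y|\,|\me(Y-y)|+\tfrac12\me(Y-y)^2\le2\ve^2mp+\ve^2mp+4\ve^2\le7\ve^2mp .
$$
Now integrate and use Lemma \ref{rates}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmID}]
The function $\eta=\psi(\zeta)/\kappa$ is $32$-moderate, and ${\rm Re}\,H\le0$. By \eqref{zeta} and Lemma \ref{rates}(a),(b),
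$$
x|H'|+x^2|H''|\le\frac{3|\Psi(z)|+2\zeta|\Psi'(z)|}{\kappa}\le C\eta ,
$$
so Lemma \ref{local} applies. At the point $m$, Lemma \ref{rates}(c) gives
$$
|\Psi(z)-\mu_mH'|=|\Psi(z)|\frac{\psi-\mu_m}{\psi}\le C\eta\frac{\vp}{m^2}\le C\eta .
$$
Also $|u|\eta\kappa\le\ve\psi(\ve m)\le C\ve^2\psi(m)$, because $\ve\le1+1/\kappa(1)$. Together with Lemma \ref{symbol} this yields
$$
|\cA h(m)|\le CR(m)+C\psi(m)\big(\ve(m)^2+\ve(m)/m\big).
$$
The right-hand side is moderate and $h(1)=1$. By \eqref{dynkin} with $M=1$, Lemma \ref{occup}(a) and the Cauchy--Schwarz inequality, the left-hand side of \eqref{ID} is at most $C\int_1^nR\psi^{-1}\dd x+C(V_n+\sqrt{V_n})$. It is also at most $2$, so the term $V_n$ can be dropped.
\end{proof}

For $\alpha>1$ the following criterion makes the error term easy to check.

\begin{lemma}\label{crit}
Suppose that $\int_1^\infty\dd x/\psi(x)<\infty$. Let $u,w$ depend on $n$ in such a way that $V_n\to0$ and $I_n:=\int_1^n\psi(\zeta(x))\dd x/\psi(x)$ stays bounded. Then the right-hand side of \eqref{ID} tends to $0$.
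\end{lemma}

\begin{proof}
Since $I_n=\int_1^n\eta(x)x^{-1}\dd x$ and $\eta$ is moderate, $\eta\le CI_n$ on $[1,n]$ for $n\ge4$. As $\vp(\sqrt t)+\kappa(t)\le Ct$, it follows that $R\le C(1+\zeta)$ on $[1,n]$. The assumption on $\psi$ forces $\psi(t)/t\to\infty$. Hence for each $\delta>0$ there is $C_\delta$ with
$$
R\le\delta\psi(\zeta)+\min(R,C_\delta)\quad\text{on }[1,n].
$$
From $V_n\to0$ we get $u,w\to0$, so $R(x)\to0$ for each fixed $x$. By dominated convergence, $\limsup_n\int_1^nR\psi^{-1}\dd x\le\delta\sup_nI_n$.
\end{proof}

\section{Proofs}\label{proofs}

From now on constants may also depend on the fixed arguments $\theta,\theta_1,\theta_2$ of the characteristic functions. We use the uniform convergence theorem for regularly varying functions and Potter's bounds in the form \eqref{potter}, \eqref{potter2}.

\subsection{Proof of Theorems \ref{thmX}(i) and \ref{thmL}(i)}

Let $u=\theta_1/b_n$, $w=\theta_2/d_n$, $\theta=\theta_1+\theta_2$ and $s=s_n$. By Lemma \ref{regvar}, $\vp$ varies regularly with index $1$ and $\kappa$ varies slowly. Thus $s\to\infty$, $s=n^{o(1)}$ and $b_n,d_n=n^{1+o(1)}$. In particular $V_n\to0$. With $y=x/n$,
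\begin{equation}\label{z1}
\frac{z(x)}s=\Big(\theta_1\frac{\vp(x)}{\vp(n)}+\theta_2y\Big)\frac{\kappa(n)}{\kappa(x)},
\end{equation}
which tends to $\theta y$ for fixed $y$. The same formula with $|\theta_1|,|\theta_2|$ gives $\zeta(x)/s$.

We first bound the error in \eqref{ID}. For $1/2\le x\le n$, Potter's bounds and $\kappa(n)=\vp(s)$ give
$$
\zeta(x)\le Csy^{0.9},\qquad\kappa(x)\ge C^{-1}\kappa(n)y^{0.1}\ge C^{-1}s^{0.9}y^{0.1}.
$$
Moreover, $\kappa(t)\le Ct^{0.1}$ and $\vp(t)\le\psi(t)\le Ct^{1.1}$ for all $t>0$. Therefore $\eta\le Cs^{0.2}y^{0.89}$, $\omega\le Csy^{0.89}$ and
$$
R\le C\big(\zeta^{0.55}+\omega^{1/2}+\eta(1+\eta+\zeta^{0.1})\big)\le Cs^{0.55}y^{0.4}.
$$
It follows that
$$
\int_1^n\frac{R(x)}{x\kappa(x)}\dd x\le Cs^{-0.35}\int_0^1y^{-0.7}\dd y\to0 .
$$

We turn to the main term. In the notation of Lemma \ref{regvar}(b), $\Psi(z)=iz\kappa(s)+\kappa(n)\Psi_s(z/s)$. Hence
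$$
iF(n)+H(n)=i\int_1^n\Big(1+\frac{\kappa(s)}{\kappa(x)}\Big)F'(x)\dd x+\int_{1/n}^1\Psi_s\Big(\frac{z(ny)}s\Big)\frac{\kappa(n)}{\kappa(ny)}\frac{\dd y}y .
$$
By \eqref{norm1} the first term equals $i(ua_n+wc_n)+i\theta$. In the second, the integrand has modulus at most $Cy^{0.45-0.1-1}$. By \eqref{z1} and Lemma \ref{regvar}(b), that term converges to
$$
\int_0^1i\theta\log(i\theta y)\dd y=i\theta\log(i\theta)-i\theta .
$$
Theorem \ref{thmID} now gives $\me e^{iu(X_n-a_n)+iw(L_n-c_n)}\to e^{i\theta\log(i\theta)}$, which is the characteristic function of $(\cS_1,\cS_1)$ at $(\theta_1,\theta_2)$.\qed

\subsection{Proof of Theorems \ref{thmX}(ii) and \ref{thmL}(ii), (iii)}\label{mid}

Let $u=\theta_1/b_n$, $w=\theta_2/d_n$ and $s=s_n$, where we take $\theta_2=0$ if $\alpha\ge g$. By Lemma \ref{regvar}(a), $s=n^{1-1/\alpha+o(1)}$, and so
\begin{equation}\label{orders}
b_n=n^{1/\alpha+o(1)},\qquad d_n=n^{(1+\alpha-\alpha^2)/\alpha+o(1)} .
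\end{equation}
Since $\int_1^n\kappa^{-2}\dd x=n^{\max(3-2\alpha,0)+o(1)}$, we obtain $V_n\le n^{1-2/\alpha+o(1)}+w^2n^{o(1)}\to0$.

The relation $n\psi(s)=\psi(n)$ gives
$$
H(n)=\int_{1/n}^1\frac{\Psi(z(ny))}{\psi(s)}\,\frac{\psi(n)}{\psi(ny)}\dd y,\qquad
I_n=\int_{1/n}^1\frac{\psi(\zeta(ny))}{\psi(s)}\,\frac{\psi(n)}{\psi(ny)}\dd y .
$$
For fixed $y$, by \eqref{norma},
$$
\frac{z(ny)}s=\theta_1y\frac{\vp(ny)}{(\alpha-1)\psi(ny)}+\theta_2y\frac{\kappa(n)}{\kappa(ny)}\to\theta_1y+\theta_2y^{2-\alpha}.
$$
Let $\gamma=1$ if $\theta_2=0$, and $\gamma=2-\alpha$ otherwise. In both cases $\gamma\alpha-\alpha>-1$. For small $\delta>0$, Potter's bounds give $\zeta(ny)\le Csy^{\gamma-\delta}$. Both integrands are then dominated by $Cy^{(\gamma-\delta)(\alpha-\delta)-\alpha-\delta}$, which is integrable on $(0,1)$ if $\delta$ is small enough. Hence $I_n$ is bounded and
$$
H(n)\to\int_0^1\big(i(\theta_1+\theta_2y^{1-\alpha})\big)^\alpha\dd y .
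$$
Theorem \ref{thmID} and Lemma \ref{crit} yield part (ii) of both theorems.

Now let $\alpha=g$ and $J(\infty)=\infty$. The integral defining $d_n^*$ is at least $\min(1,(d_n^*)^{-2})J(n)$, so $d_n^*\to\infty$. Take $u=0$ and $w=\theta/d_n^*$, and put $t_n(x)=x/(d_n^*\kappa(x))$. Then $z=\theta t_n$ and $I_n\le\max(|\theta|,\theta^2)$. Also $V_n\to0$, because $g>3/2$ implies $\int_1^\infty\kappa^{-2}\dd x<\infty$. By Lemma \ref{regvar}(a), for each $\delta>0$,
\begin{equation}\label{critical}
|\Psi(\theta t)-(i\theta)^g\psi(t)|\le\delta\psi(t)+C_\delta\min(1,t),\qquad t>0 .
\end{equation}
Consequently
$$
|H(n)-(i\theta)^g|\le\delta+C_\delta\int_1^\infty\frac{\min(1,t_n(x))}{\psi(x)}\dd x ,
$$
and the integral tends to $0$ by dominated convergence. Theorem \ref{thmID} and Lemma \ref{crit} complete the proof.\qed

\subsection{Proof of Theorem \ref{thmX}(iii)}

We use Lemma \ref{regvar}(c) throughout. For $b\in[n^{1/4},n^{3/4}]$ and large $n$,
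$$
C^{-1}\ell(n)\le\ell_0(n/b)-\ell_0(n)\le\ell_0(1).
$$
So the right-hand side of the equation for $b_n$ is $n^{1+o(1)}$, uniformly in this range. By continuity a root exists, and every root in the range is $n^{1/2+o(1)}$.

Fix $\theta\ne0$ and let $u=\theta/b_n$, $v=|u|$ and $w=0$. Theorem \ref{thmID} is too coarse here, since $V_n$ need not tend to $0$. Instead we apply Lemma \ref{local} with $H(x)=-\theta^2(x-1)/(2n)$ and $\eta(x)=x/n$. For $m\le n$ we have $\zeta(m)\le vm$, $\omega(m)\le(v+1/n)m$ and $\kappa(m)\le Cm$. Thus
$$
|\cA h(m)|\le\Big|\Phi_m+\frac{\theta^2\mu_m}{2n}\Big|+C(v+1/n)m .
$$
Fix a large $x_0$. If $vm<x_0$, then $|\Phi_m|\le Cv^2m^2\le Cvm$ by Lemma \ref{rates}(d). Hence
$$
|\cA h(m)|\le f_n(m)+C(v+1/n)m,\qquad f_n(m):=\Big|\Phi_m1_{\{vm\ge x_0\}}+\frac{\theta^2\mu_m}{2n}\Big| .
$$
By Lemma \ref{occup}(a), the second summand contributes at most $C(v+1/n)B(n)=n^{-1/2+o(1)}$ to \eqref{dynkin}. It suffices to show that $f_n$ satisfies the conditions of Lemma \ref{occup}(b), for then $\me e^{iu(X_n-A(n))}\to e^{-\theta^2/2}$.

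Let $vm\ge x_0$, $\rho=\vp(m)/\psi(m)\in(0,1]$ and $Y=\rho D-1_{\{D\ge1\}}$. Then $|Y|\le D$ and $\Phi_m=\int\me\chi(-uY)\nu(\dd p)$. We distinguish three ranges of $p$.
\begin{itemize}
\item If $mp\le1$, we use $D^21_{\{D\ge2\}}\le N(N-1)(N-2)$ to get
$$
|\me\chi(-uY)|\le v^2\me Y^2\le v^2\big((1-\rho)^2(mp)^2+(mp)^3\big).
$$
\item If $1<mp\le1/v$, then $|Y-\rho N|\le2$ gives $\me Y^2=\rho^2(mp)^2+O(mp)$, while $\me|Y|^3\le5(mp)^3$. So
$$
\me\chi(-uY)=-\tfrac12v^2\rho^2(mp)^2+O\big(v^2mp+(vmp)^3\big).
$$
\item If $mp>1/v$, then $|\me\chi(-uY)|\le2vmp$.
\end{itemize}
Note that $(1-\rho)^2\vp(m)\le\psi(m)-\vp(m)\le Cm^2\ell(m)$. Integrating, and applying \eqref{two} at $x=m$ and $x=vm$, we find
\begin{equation}\label{Phi2}
\Phi_m=-v^2m^2\big(\rho^2W(m)+O(\ell(m)+\ell(vm))\big),
\end{equation}
where $W(m)=\ell_0(vm)-\ell_0(m)=\int_v^1\ell(tm)t^{-1}\dd t$.

We have $v\to0$ and $vn\to\infty$. For any fixed $K>1$, the parts of the integral $W(n)$ over $[v,Kv]$ and $[1/K,1]$ are equivalent to $\ell(vn)\log K$ and $\ell(n)\log K$. Therefore $\ell(n)+\ell(vn)=o(W(n))$. Since $\ell_0(vn)-\ell_0(n/b_n)=O(\ell(vn))$, the equation for $b_n$ yields
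$$
nv^2W(n)/\ell_0(n)\to\theta^2/2 .
$$

Fix $\delta\in(0,1)$. Uniformly in $\delta n\le m\le n$ and $v\le t\le1$ we have $\ell(tm)\sim\ell(tn)$, $\rho\to1$ and $\mu_m\sim m^2\ell_0(n)$. By \eqref{Phi2}, $n\Phi_m/\mu_m\to-\theta^2/2$ uniformly in this range. That is, $nf_n(m)/\mu_m\to0$ there.

For $x_0/v\le m\le n$, Potter's bounds give $\ell(tm)\le C(n/m)^{1/2}\ell(tn)$ for $v\le t\le1$. Also $\mu_m\ge C^{-1}m^2\ell_0(n)$, since $\ell_0$ is nonincreasing. So $nf_n(m)/\mu_m\le C(n/m)^{1/2}$, and this bound is trivial for $m<x_0/v$. Lemma \ref{occup}(b) applies.\qed

\subsection{Proof of Theorem \ref{thmX}(iv)}

The variable $X_n-\int_0^{\tau_n}\lambda_{\Pi_n(t)}\dd t$ is the terminal value of a compensated counting process, so its second moment is $\me X_n\le n$. It is therefore negligible on the scale $n\ell(n)$.

Put $f_n(m)=|\lambda_m-m\ell(n)|/(n\ell(n))$. Since $\mu_m\ge C^{-1}m$,
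$$
\frac{nf_n(m)}{\mu_m}\le C\Big|\frac{\lambda_m}{m\ell(n)}-1\Big| .
$$
As $\lambda_m\sim\vp(m)\sim m\ell(m)$, the conditions of Lemma \ref{occup}(b) hold. Hence $X_n/(n\ell(n))-L_n/n\to0$ in probability, and \eqref{moehle} gives the claim.\qed

\subsection{Proof of Theorem \ref{thmL}(iv)}

Put $f(x)=\psi(x/\kappa(x))$, which is moderate. By Lemma \ref{rates}(a), for $x\ge1$ we have $x/\kappa(x)\ge1/\kappa(1)$ and
\begin{equation}\label{fbig}
1+\frac x{\kappa(x)}+\frac{\psi(x)}{\kappa(x)^2}\le Cf(x).
\end{equation}
Take $u=0$, a fixed $w$, and $H=\eta=0$. Lemmas \ref{local} and \ref{symbol} together with \eqref{fbig} give $|\cA h(m)|\le C_wf(m)$.

For $n>M\ge2$ and $T=T_{n,M}$, write $L_n-B(n)=U_{n,M}+U'_{n,M}$, where
$$
U_{n,M}=\int_0^T\Pi_n(t)\dd t+B(\Pi_n(T))-B(n),\qquad U'_{n,M}=\int_T^{\tau_n}\Pi_n(t)\dd t-B(\Pi_n(T)).
$$
By \eqref{dynkin} and Lemma \ref{occup}(a),
$$
|\me e^{iwU_{n,M}}-1|\le C_w\big(J(\infty)-J(M/2)\big)\quad\text{for every }w .
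$$
So $U_{n,M}\to0$ in probability as $M\to\infty$, uniformly in $n>M$.

Realize each $\Pi_n$ as the number of blocks in the restriction to $\{1,\dots,n\}$ of a single $\Lambda$-coalescent on $\mn$, and let $\Pi_\infty=\lim_n\Pi_n$. By \eqref{fbig}, $\int_1^\infty\dd x/\psi(x)<\infty$. Lemma \ref{occup}(a), applied to the constant $1$, then gives $\sup_n\me T_{n,M}\to0$ as $M\to\infty$. Thus, almost surely, $\Pi_\infty(t)<\infty$ for all $t>0$.

Fix $M$ and let $t_0=T_{M+1,M}/2>0$. For all large $n$ every block present at time $t_0$ meets $\{1,\dots,n\}$, so that $\Pi_n=\Pi_\infty$ on $[t_0,\infty)$. Since $T_{n,M}>t_0$, the sequence $(U'_{n,M})_n$ is eventually constant almost surely. It follows that $L_n-B(n)$ is Cauchy in probability, and hence converges.

The last state $\xi_n$ visited before absorption is also eventually constant, so $(\xi_n)$ is tight. Given the visited states, $L_n$ has an independent exponential summand with rate $\lambda_{\xi_n}/\xi_n$. For every interval $I$ and every $k$,
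$$
\mmp\{L_n\in I\}\le\mmp\{\xi_n>k\}+|I|\max_{2\le m\le k}\lambda_m/m .
$$
Hence the limit law has no atoms.\qed

\subsection{Proofs of Corollaries \ref{corM} and \ref{corP}}

\begin{proof}[Proof of Corollary \ref{corM}]
By Lemma \ref{occup}(a), $\me(M_n-rL_n)^2=r\me L_n\le CB(n)$. Here $B(n)=n^{2-\alpha+o(1)}$, and $B(n)\to\infty$ because $\kappa(x)\le Cx$. The formula for $d_n$ in \eqref{orders} is also valid for $\alpha=1$. If $\alpha<\sqrt2$, it gives $B(n)=o(d_n^2)$, which proves the first claim.

If $\alpha>\sqrt2$, Theorem \ref{thmL} gives $(L_n-B(n))/\sqrt{B(n)}\to0$ in probability. (In case (iii), $d_n^*\le J(n)=n^{o(1)}$ for large $n$.) The central limit theorem for the Poisson distribution, applied conditionally on $L_n$, proves the second claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corP}]
Integration by parts shows that \eqref{RV} holds, with $\alpha=2-a$ in (i), and with $\alpha=1$ and no dust in (ii). By Fubini's theorem,
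\begin{equation}\label{fub}
\psi(x)=x^2\int_0^\infty\Lambda([0,t/x])k_1(t)\dd t,\qquad\vp(x)=x^2\int_0^\infty\Lambda([0,t/x])k_2(t)\dd t,
\end{equation}
where
$$
k_1(t)=\int_0^1y(1-y)e^{-ty}\dd y\le\min(1,t^{-2}),\qquad k_2(t)=\int_0^1y^2e^{-ty}\dd y\le\min(1,2t^{-3}).
$$

(i) Decreasing $\varsigma$ if necessary, we may assume $\varsigma<1-a$. Then \eqref{fub} gives
$$
\psi(x)=c_0x^\alpha(1+O(x^{-\varsigma})),\qquad\vp(x)=(1-a)c_0x^\alpha(1+O(x^{-\varsigma})).
$$
Thus $b_n\sim(1-a)n^{1/\alpha}$ and $A(n)=(1-a)n+O(n^{1-\varsigma})$. Since $1-\varsigma<1/\alpha$, the claim for $X_n$ follows.

Next, $d_n\sim n^{\beta/\alpha}/c_0$ and
$$
c_0B(n)-n^a/a=-1/a+\int_1^nO(x^{1-\alpha-\varsigma})\dd x .
$$
As $2-\alpha-\varsigma<\beta/\alpha$, this is $o(n^{\beta/\alpha})$ if $\beta>0$, and it converges if $\beta\le0$. If $\beta=0$, then $|\psi(t)-c_0t^\alpha|$ obeys the bound in \eqref{critical}. As in Section \ref{mid} we get $\int_1^nc_0t_n^\alpha\psi^{-1}\dd x\to1$, that is, $c_0d_n^*\sim(\log n)^{1/\alpha}$. The claims for $L_n$ now follow from Theorem \ref{thmL}.

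For sharpness take $\Lambda([0,x])=x^a+x^{a+\varsigma}$ on $[0,1]$, with $\varsigma=(1-a)/(2-a)$. By \eqref{fub}, for some $c'>0$,
$$
\psi(x)=c_0x^\alpha+c'x^{\alpha-\varsigma}+O(x),\qquad\vp(x)=(1-a)\psi(x)-\varsigma c'x^{\alpha-\varsigma}+O(x).
$$
So $(A(n)-(1-a)n)/n^{1/\alpha}$ has a strictly negative limit, and the linear centering produces a shifted law.

(ii) We have $|\Lambda([0,y])-cy|\le Cy\log^{-1-\delta}(2+1/y)$ for all $y>0$. Splitting the integral for $\vp$ in \eqref{fub} at $t=\sqrt x$ gives $\vp(x)=cx(1+O(\log^{-1-\delta}x))$. Hence $\kappa(x)=c(\log x+\gamma)+o(1)$ for a constant $\gamma$. It follows that
$$
s_n\sim\log n,\qquad\kappa(s_n)=c(\log\log n+\gamma)+o(1),\qquad b_n\sim cd_n\sim n/\log^2n,
$$
and
$$
cB(n)=\frac n{\log n}+\frac{(1-\gamma+o(1))n}{\log^2n},\qquad
c^2\int_1^n\frac{\dd x}{\kappa(x)^2}=\frac n{\log^2n}+O\Big(\frac n{\log^3n}\Big).
$$
Also $A'(x)=cB'(x)(1+O(\log^{-1-\delta}x))$. On substitution into \eqref{norm1} the constant $\gamma$ cancels, and both $a_n$ and $c\,c_n$ equal
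$$
\frac n{\log n}+\frac{n\log\log n}{\log^2n}+o\Big(\frac n{\log^2n}\Big).
$$
Theorem \ref{thmL}(i) and Corollary \ref{corM} finish the proof.
\end{proof}

\section{Appendix}

The first two lemmas hold without \eqref{RV}. Similar estimates for the rates can be found in \cite{DK,LT}. We write $f\asymp h$ if $f/h$ lies between two positive constants.

\begin{lemma}\label{rates}
\begin{itemize}
\item[\rm(a)] For $x>0$,
$$
\vp(x)\asymp\int\min(1,(xp)^2)\nu(\dd p),\qquad\psi(x)\asymp\int\min(xp,(xp)^2)\nu(\dd p).
$$
Moreover $\vp\le\psi\le Cx^2$, $0\le x\vp'\le2\vp$, $\psi\le x\psi'\le2\psi$ and $0\le x\kappa'\le\kappa$. In particular, $\min(t,t^2)\le\psi(tx)/\psi(x)\le\max(t,t^2)$ for $t>0$.
\item[\rm(b)] For $t\in\mr$ we have ${\rm Re}\,\Psi(t)\le0$, $|\Psi(t)|\le C\psi(|t|)$ and $|\Psi'(t)|\le C\kappa(|t|)$.
\item[\rm(c)] For real $m\ge2$,
$$
|\lambda_m-\vp(m)|+|\mu_m-\psi(m)|\le C\vp(m)/m,\qquad C^{-1}\psi(m)\le\mu_m\le\psi(m).
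$$
\item[\rm(d)] For integer $m\ge2$ and $t\ge0$ we have $\sum_jq_{m,j}(j/m)^2\le\Lambda([0,1])$ and
$$
\sum_jq_{m,j}\min\Big(1,\frac{t^2j^2}{m^2}\Big)\le C\vp(t),\qquad
\sum_jq_{m,j}\min\Big(\frac jm,\frac{tj^2}{m^2}\Big)\le C\kappa(t).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The two-sided bounds hold for the integrands. The remaining claims follow from $x\psi'=\psi+\vp$ and
$$
\tfrac12t^2e^{-t}\le1-(1+t)e^{-t}\le e^{-t}-1+t\le\tfrac12t^2,\qquad t\ge0 .
$$

(b) Use ${\rm Re}\,\chi\le0$, $|\chi(y)|\le2\min(|y|,y^2)$ and $|\chi'(y)|\le\min(2,|y|)$.

(c) For $k\ge1$ and $0\le p\le1$,
$$
0\le e^{-kp}-(1-p)^k\le ke^{-(k-1)p}(e^{-p}-1+p)\le2kp^2e^{-kp}.
$$
With $k=m$ this gives $0\le\psi(m)-\mu_m\le C\vp(m)/m$. With $k=m-1$ it gives
$$
0\le\lambda_m-\vp(k)=\int(1+kp)\big(e^{-kp}-(1-p)^k\big)\nu(\dd p)\le C\vp(k)/k,
$$
and $\vp(m)-\vp(k)\le2\vp(m)/k$ by (a). Finally, $\mu_m/\psi(m)$ is positive and continuous on $[2,\infty)$ and tends to $1$.

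(d) Apply \eqref{binom}, bound the expectation of a minimum by the minimum of the expectations, and use (a).
\end{proof}

The next lemma plays the role of the recursion estimate \cite[Lemma 6.1]{GIM} in \cite{GIMM}. The device of comparing time with decrements is taken from \cite{DK}.

\begin{lemma}\label{occup}
\begin{itemize}
\item[\rm(a)] If $f$ is $K$-moderate on $[1,\infty)$, then for $n>M\ge1$
$$
\me\int_0^{T_{n,M}}f(\Pi_n(t))\dd t\le C_K\int_{\max(1,M/2)}^n\frac{f(x)}{\psi(x)}\dd x .
$$
\item[\rm(b)] Let $f_n\ge0$ satisfy $nf_n(m)/\mu_m\le C(n/m)^{1/2}$ for $2\le m\le n$. Suppose also that $\max_{\delta n\le m\le n}nf_n(m)/\mu_m\to0$ for each $\delta\in(0,1)$. Then $\me\int_0^{\tau_n}f_n(\Pi_n(t))\dd t\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The decrements made from states not exceeding $x$ add up to at most $x$. Taking expectations,
$$
\me\int_0^{\tau_n}\mu_{\Pi_n(t)}1_{\{\Pi_n(t)\le x\}}\dd t\le x .
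$$
Let $x_k=2^{-k}n$. For any $f\ge0$ it follows that
$$
\me\int_0^{\tau_n}f(\Pi_n(t))\dd t\le\sum_{k\ge0}x_k\max\{f(m)/\mu_m:\ m\ge2,\ x_{k+1}<m\le x_k\},
$$
where an empty maximum is $0$. Part (b) follows by dominated convergence in $k$.

For (a), apply the bound to $f1_{(M,\infty)}$. A nonzero term has $x_{k+1}\ge\max(1,M/2)$, and by Lemma \ref{rates}(a),(c) it is at most $C_K\int_{x_{k+1}}^{x_k}f\psi^{-1}\dd x$.
\end{proof}

We finish with the consequences of regular variation. If $f$ varies regularly with index $\gamma$, Potter's bounds \cite[Theorem 1.5.6]{BGT} state that for each $\delta>0$
\begin{equation}\label{potter}
f(y)/f(x)\le C\max\big((y/x)^{\gamma-\delta},(y/x)^{\gamma+\delta}\big)
\end{equation}
for all large $x,y$. If $f$ is positive and continuous on $[1/2,\infty)$, this holds for all $x,y\ge1/2$. If in addition $f(x)\le Cx^2$ near $0$ and $\gamma\le2$, then for any fixed $t_0$
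\begin{equation}\label{potter2}
f(st)\le Ct^{\gamma-\delta}f(s),\qquad s\ge1,\ 0<t\le t_0 .
\end{equation}
Indeed, for $st\le1$ one has $f(st)\le C(st)^{\gamma-\delta}$ and $s^{\gamma-\delta}\le Cf(s)$.

\begin{lemma}\label{regvar}
Assume \eqref{RV} and let $x,s\to\infty$.
\begin{itemize}
\item[\rm(a)] If $1<\alpha<2$, then $\vp(x)\sim(\alpha-1)\psi(x)\sim\Gamma(2-\alpha)x^\alpha\ell(x)$, and $\Psi(ts)/\psi(s)\to(it)^\alpha$ locally uniformly in $t\in\mr$.
\item[\rm(b)] If $\alpha=1$, then $\vp(x)\sim x\ell(x)$, $\kappa$ varies slowly, and
$$
\Psi_s(t):=\frac{\Psi(ts)-it\psi(s)}{\vp(s)}\to it\log(it)
$$
locally uniformly in $t\in\mr$. For any fixed $t_0$ we have $|\Psi_s(t)|\le C|t|^{1/2}$ when $s\ge1$ and $|t|\le t_0$.
\item[\rm(c)] If $\alpha=2$, then $\ell_0$ is finite and slowly varying, $\ell=o(\ell_0)$, and
\begin{equation}\label{two}
\Lambda([0,1/x])=2\ell_0(x)-\ell(x),\qquad\int\min(xp,(xp)^3)\nu(\dd p)=O(x^2\ell(x)).
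\end{equation}
Both $\psi(x)$ and $\vp(x)$ are of the form $x^2(\ell_0(x)+O(\ell(x)))$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the image of $\nu/(x^\alpha\ell(x))$ under $p\mapsto xp$. Its tail at $t$ is $t^{-\alpha}\ell(x/t)/\ell(x)$, which converges to $t^{-\alpha}$. By Potter's bounds and the local boundedness of $\ell$, this tail is at most $Ct^{-\alpha}\max(t^{\delta/2},t^{-\delta/2})$ for all $t>0$ and large $x$. Hence
\begin{equation}\label{abel}
\frac1{x^\alpha\ell(x)}\int k(xp)\nu(\dd p)\to\alpha\int_0^\infty k(t)t^{-\alpha-1}\dd t
\end{equation}
for every continuous $k$ with $|k(t)|\le C\min(t^{\alpha-\delta},t^{\alpha+\delta})$ for some $\delta>0$. For $1\le\alpha<2$ this gives $\vp(x)\sim\Gamma(2-\alpha)x^\alpha\ell(x)$.

(a) Apply \eqref{abel} together with
$$
\alpha\int_0^\infty(e^{-qt}-1+qt)t^{-\alpha-1}\dd t=\frac{\Gamma(2-\alpha)}{\alpha-1}q^\alpha,\qquad q\in\{1,i,-i\}.
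$$
Local uniformity follows from the uniform convergence theorem, Lemma \ref{rates}(b) and \eqref{potter2}.

(b) The function $\kappa(x)=\int_0^x\vp(y)y^{-2}\dd y$ varies slowly by Karamata's theorem \cite[Proposition 1.5.9a]{BGT}. Put $k(t)=e^{-it}-1-i(e^{-t}-1)$. Then $\Psi(x)-i\psi(x)=\int k(xp)\nu(\dd p)$, $|k(t)|\le C\min(1,t^2)$, and
$$
\int_0^\infty\frac{k(t)}{t^2}\dd t=-\frac\pi2+i\int_0^\infty\frac{e^{-t}-\cos t}t\dd t=-\frac\pi2 .
$$
So $(\Psi(x)-i\psi(x))/\vp(x)$ is bounded on $(0,\infty)$ and tends to $-\pi/2$. For $t>0$, the identity $\kappa'=\vp/x^2$ gives
$$
\Psi_s(t)=\frac{\Psi(ts)-i\psi(ts)}{\vp(s)}+it\int_1^t\frac{\vp(sy)}{\vp(s)}\frac{\dd y}{y^2}.
$$
This converges to $-\pi t/2+it\log t=it\log(it)$, uniformly on compact subsets of $(0,\infty)$. Inequality \eqref{potter2} for $\vp$ with $\delta=1/2$ gives the bound $Ct^{1/2}$, and with it uniformity near $0$. Negative $t$ are handled by complex conjugation.

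(c) Fubini's theorem gives the first relation in \eqref{two} and the finiteness of $\ell_0$. Slow variation of $\ell_0$ and $\ell=o(\ell_0)$ are \cite[Proposition 1.5.9b]{BGT}. The second relation in \eqref{two} is a case of \eqref{abel}. Finally, with $t=xp$, the integrands of both $\psi$ and $\vp$ equal $\frac12t^21_{\{t\le1\}}+O(\min(t,t^3))$.
\end{proof}

\end{document}
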